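\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\GN}{\mathcal G_{\mathbb N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TV}{\operatorname{TV}}
\allowdisplaybreaks

\begin{document}

\title[Optimal convergence rates of DeepONets]{Optimal convergence rates of DeepONets for the Burgers equation, uniformly in the viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the worst-case error of ReLU DeepONets with $W$ nonzero parameters for the periodic Burgers equation with Lipschitz initial data. For a fixed viscosity $\kappa$, the error in the maximum norm is of exact order $W^{-1}$. Accuracy $\varepsilon$ thus costs $\varepsilon^{-1}$ parameters, compared with $\varepsilon^{-3}\ln(1/\varepsilon)$ in [Deng et al.\ 2021]. At times when shocks can have formed, we show that the error in $L^q$ is $W^{-1}(\kappa+W^{-1})^{1/q-1}$, up to a logarithmic factor, for all $0\le\kappa\le1$ and $1\le q\le\infty$.
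\end{abstract}
\maketitle

\section{Introduction}

Neural networks can approximate the whole solution operator of a differential equation, so that a new input needs one evaluation and no new training; see, e.g., \cite{ChenChen,FNO,Lu}. In a DeepONet \cite{ChenChen,Lu}, a branch network reads the input at $m$ sensors and returns $p$ coefficients, and a trunk network supplies the $p$ functions that they multiply. Universal approximation says nothing about how large these networks must be.

The Burgers equation is a standard nonlinear test of this question. In \cite[Theorem 2.5]{Deng}, Deng, Shin, Lu, Zhang and Karniadakis use the Cole--Hopf transformation to prove the bound
\begin{equation}\label{eq:old}
C\big(p^{-1}+m^{-1}+|\Theta^{(i)}|^{-\frac12+\epsilon}\big)
\end{equation}
in the maximum norm. There the data are Lipschitz and piecewise linear, each of the $p$ branch networks has size $|\Theta^{(i)}|=\cO(m^2\ln m)$, and $C$ depends on the viscosity. Accuracy $\varepsilon$ then takes $\cO(\varepsilon^{-3}\ln\varepsilon^{-1})$ parameters in all.

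In \cite{LMK,DRM}, inviscid conservation laws with data of bounded variation are treated by emulating the Lax--Friedrichs scheme. On $m$ cells this takes order $m$ time steps, hence at least order $m^2$ parameters, for an $L^1$ error bound no better than $m^{-1}$. Logarithmic sizes are obtained in \cite{LMHM} with nonlinear reconstructions, for a one-parameter family of data. Generalization errors for the viscous equation are estimated in \cite{CWY}. In \cite{Schaeffer}, nearly matching bounds for viscous Hamilton--Jacobi equations are given in terms of the smoothness of the Hamiltonian. They are based on a pointwise network block, whereas we count every parameter between the samples and the solution.

In this work, we show that $\cO(\varepsilon^{-1})$ parameters suffice and that this order cannot be lowered. We also find the dependence on the viscosity, down to the inviscid equation. To our knowledge, neither a nearly linear size bound nor a sharp dependence on the viscosity was known for this operator. We consider approximation only, not training.

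The main difficulty is small viscosity. The Cole--Hopf sum then has terms of exponentially different magnitudes, and the position of the dominant terms depends on the data. Algorithms of nearly linear running time are known for such sums: see \cite{Lucet} for the limiting Legendre transform, \cite{IM} for polynomials with floating-point coefficients, and \cite{HC} for planar softmax attention. We borrow from \cite{Gupta,HC} the restriction to nearly maximal terms, and from these papers and \cite{GS} the use of Taylor moments. However, those algorithms choose from the data which entries to read, while a ReLU network has fixed connections and is continuous. Our main device removes this choice. We store partial sums in periodic arrays and suppress the wrong periodic copies by continuous gates. We combine it with large time steps, an idea that goes back at least to \cite{LeVeque}.

The paper is organized as follows. In Section \ref{sec:main}, we state the main results. In Section \ref{sec:err}, we collect stability and quadrature estimates. In Section \ref{sec:branch}, we present the branch network for one Cole--Hopf step. Section \ref{sec:proofs} contains the proofs, and the appendix treats elementary functions.

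\section{Main results}\label{sec:main}

All networks are layered feedforward ReLU networks. We use the following terms.\\
a) The size of a network is its number of nonzero weights and biases.\\
b) A DeepONet with sensors $x_1,\dots,x_m$ is a map
\[
\GN(u_0)(x)=\sum_{k=1}^p g_k\big(u_0(x_1),\dots,u_0(x_m)\big)\,f_k(x),\qquad x\in[-\pi,\pi],
\]
where $(g_k)_{k\le p}$ is the branch network and $(f_k)_{k\le p}$ is the trunk network.\\
c) The total size $|\Theta|$ is the sum of the sizes of these two networks.

\subsection{Framework of analysis}
Consider
\begin{equation}\label{eq:burgers}
u_t+uu_x=\kappa u_{xx},\qquad u(x+2\pi,t)=u(x,t),\qquad u(x,0)=u_0(x),
\end{equation}
and write $\cG_t^\kappa u_0=u(\cdot,t)$. For $\kappa=0$ we take the entropy solution. Norms $\norm{\cdot}_q$ and the total variation $\TV$ are taken over one period. Fix $M_0,M_1>0$. Among the $2\pi$-periodic functions with mean zero, defined at every point, let
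\[
\cS=\cS(M_0,M_1)=\{v:\ \sup|v|\le M_0,\ \operatorname{Lip}(v)\le M_1\},\qquad
\cB=\{v:\ \sup|v|\le M_0,\ \TV(v)\le2\pi M_1\}.
\]
Then $\cS\subset\cB$. The class $\cS$ is that of \cite{Deng}, but we do not assume that the data are piecewise linear. As in the proof in \cite{Deng}, the weights may depend on $t$ and $\kappa$. Unless stated otherwise, $C$ depends only on $M_0$ and $M_1$, and $C_\kappa$ may also depend on $\kappa$. Neither depends on $t$.

In the constructions we allow skip connections and intermediate linear quantities. Since $z=\mathrm{ReLU}(z)-\mathrm{ReLU}(-z)$, such a network of size $S$ and depth $D$ becomes a layered network of size $\cO(SD)$ once its values are carried forward. This cost is included in all bounds on $|\Theta|$. Our trunk networks are always the periodic hat functions $\chi_j$ of a uniform grid, each of size $\cO(1)$.

\subsection{1D Burgers equation with fixed viscosity}

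\begin{thm}[\textbf{Linear size}]\label{thm:fixed}
Let $\kappa>0$. There is $h_0=h_0(\kappa,M_0,M_1)>0$ with the following property. For every $t>0$ and any $m$ sensors whose gaps on the circle are at most $h\le h_0$, there is a DeepONet with $p\le C/h$ and total size $|\Theta|\le Cm$ such that
\[
\sup_{u_0\in\cS}\norm{\cG_t^\kappa u_0-\GN(u_0)}_\infty\le C(1+\kappa^{-1})\,h .
\]
\end{thm}

\begin{rem}
Given budgets $m$, $p$ and $|\Theta|$, take a number of equispaced sensors proportional to the smallest of the three. If that number is too small for the theorem, take the zero network. Then \eqref{eq:old} improves to
\[
C_\kappa\big(p^{-1}+m^{-1}+|\Theta|^{-1}\big),
\]
where $|\Theta|$ now counts all branches and trunks together.
\end{rem}

\subsection{1D Burgers equation with vanishing viscosity}

\begin{thm}[\textbf{Nearly linear size for every viscosity}]\label{thm:uniform}
Let $0\le\kappa\le1$, $t>0$ and $m\ge2$. There is a DeepONet with $m$ equispaced sensors, $p\le m$ and $|\Theta|\le Cm\ln^{11}m$ such that
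\begin{align*}
\sup_{u_0\in\cB}\norm{\cG_t^\kappa u_0-\GN(u_0)}_1&\le C\,\frac{\ln^{3/2}m}{m},\\
\sup_{u_0\in\cS}\norm{\cG_t^\kappa u_0-\GN(u_0)}_q&\le C\,\frac{\ln^{3/2}m}{m}\Big(\kappa+\frac1m\Big)^{\frac1q-1},\qquad1\le q\le\infty .
\end{align*}
\end{thm}

\subsection{Lower bounds}
The time $1/M_1$ below is the earliest time at which inviscid solutions with data in $\cS$ can form a shock.

\begin{thm}[\textbf{Lower bounds}]\label{thm:lower}
Let $t>0$. There is $c=c(t,M_0,M_1)>0$ such that, for all $0\le\kappa\le1$, $1\le q\le\infty$ and any $n\ge1$ points, there are $v,\tilde v\in\cS$ that agree at these points and satisfy
\[
\norm{\cG_t^\kappa v-\cG_t^\kappa\tilde v}_q\ge
\begin{cases}
c\,n^{-1},&t\le1/M_1,\\
c\,n^{-1}(\kappa+n^{-1})^{\frac1q-1},&t>1/M_1.
\end{cases}
\]
If the points are among the nodes of a uniform grid with $m\ge n/c$ nodes, then the bound $c\,n^{-1}$ holds, for every $t>0$, with $v,\tilde v$ piecewise linear on that grid.
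\end{thm}

A DeepONet of total size $W$ depends on at most $W$ sensor values. By the last assertion, accuracy $\cO(m^{-1})$ therefore needs size of order $m$ even for the piecewise linear data of \cite{Deng}. For the class $\cS$, define
\[
E_q(W)=\inf_{|\Theta|\le W}\ \sup_{u_0\in\cS}\norm{\cG_t^\kappa u_0-\GN(u_0)}_q ,
\]
where the infimum also runs over the number and positions of the sensors.

\begin{cor}[\textbf{Optimal rates}]\label{cor:main}
Let $W\ge2$ be an integer and $1\le q\le\infty$. With $c=c(t,M_0,M_1)>0$, the following hold.\\
a) For $0<\kappa\le1$ and $t>0$, we have $cW^{-1}\le E_q(W)\le C_\kappa W^{-1}$.\\
b) For $0<\kappa\le1$, $t>1/M_1$ and $W\ge W_0(\kappa,M_0,M_1)$, we have $c(\kappa W)^{-1}\le E_\infty(W)\le C(\kappa W)^{-1}$.\\
c) For $0\le\kappa\le1$, if $t>1/M_1$ or $q=1$, we have
\[
c\le\frac{E_q(W)}{W^{-1}(\kappa+W^{-1})^{1/q-1}}\le C\ln^{13}W .
\]
\end{cor}

\begin{proof}
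The lower bounds follow from Theorem \ref{thm:lower} with $n=W$, since the network returns the same function for $v$ and $\tilde v$. For the upper bounds, use Theorem \ref{thm:fixed} with $m\sim W$ and Theorem \ref{thm:uniform} with $m\sim W/\ln^{11}W$. For bounded $W$, use the zero network.
\end{proof}

\section{Error of operator approximation: stability and quadrature}\label{sec:err}

We use the following classical facts; see \cite{Dafermos,HR,Kuznetsov}. For $\kappa\ge0$, the operator $\cG_t^\kappa$ preserves the mean, does not increase $\norm{\cdot}_\infty$ or $\TV$, and is a contraction in $L^1$. Moreover, with an absolute constant $C$,
\begin{equation}\label{eq:classical}
\partial_x\cG_t^\kappa v\le\frac1t,\qquad\norm{\cG_t^\kappa v-\cG_t^0v}_1\le C\sqrt{\kappa t}\,\TV(v).
\end{equation}

Put $\nu=2\kappa>0$, and let $K_s(z)=(2\pi s)^{-1/2}e^{-z^2/2s}$ on $\Real$. If $v$ has mean zero and $V$ is a primitive of $v$, the Cole--Hopf formula reads
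\begin{equation}\label{eq:CH}
\cG_t^\kappa v=(\cH_{\nu,t}V)'=\frac{K_{\nu t}*(ve^{-V/\nu})}{K_{\nu t}*e^{-V/\nu}},\qquad
\cH_{\nu,t}V:=-\nu\ln\big(K_{\nu t}*e^{-V/\nu}\big).
\end{equation}

\begin{lem}\label{lem:stab}
Let $\kappa,t>0$.\\
a) For bounded periodic $v,\tilde v$ with mean zero,
\[
\norm{\cG_t^\kappa v-\cG_t^\kappa\tilde v}_\infty\le\norm{v-\tilde v}_\infty+\nu^{-1}\norm{v}_\infty\norm{v-\tilde v}_1 .
\]
b) For $v\in\cS$, we have $\norm{\partial_x\cG_t^\kappa v}_\infty\le C(1+\kappa^{-1})$ and $\norm{\cG_t^\kappa v-K_{\nu t}*v}_\infty\le C(1+\kappa^{-1})t$.\\
c) For $v\in\cB$, we have $\norm{\cG_t^\kappa v-v}_1\le C(t+\sqrt{\nu t})$.
\end{lem}

\begin{proof}
Take primitives that vanish at $0$, so that $\Vert\tilde V-V\Vert_\infty\le\norm{v-\tilde v}_1$. Let $\E_\theta$ be the expectation for the density proportional to $K_{\nu t}(x-y)\exp(-[V+\theta(\tilde V-V)](y)/\nu)$. By \eqref{eq:CH},
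\[
(\cG_t^\kappa\tilde v-\cG_t^\kappa v)(x)=\E_1[\tilde v-v]-\nu^{-1}\int_0^1\operatorname{Cov}_\theta(v,\tilde V-V)\,d\theta ,
\]
which gives a). Taking for $\tilde v$ a translate of $v$ gives the first bound in b). The rest follows from Duhamel's formula $u(t)=K_{\nu t}*v-\int_0^tK_{\nu(t-r)}*(uu_x)(r)\,dr$, together with $\norm{u_x}_1\le\TV(v)$ and $\norm{K_s*v-v}_1\le\sqrt s\,\TV(v)$.
\end{proof}

For the rest of this section, $m$ is large and
\begin{equation}\label{eq:grid}
h=2\pi/m,\qquad y_j=jh,\qquad L=\ln m,\qquad\sigma^2=12h^2L .
\end{equation}
The discrete version of $\cH_{\nu,\tau}$ is
\[
\cH^h_{\nu,\tau}V(x)=-\nu\ln\Big(h\sum_{j\in\Z}K_{\nu\tau}(x-y_j)\,e^{-V(y_j)/\nu}\Big).
\]
It is monotone and commutes with adding constants, so it is a contraction in the maximum norm. Poisson summation gives $h\sum_jK_s(z-y_j)=\sum_ke^{-2\pi^2k^2s/h^2}e^{2\pi\mathrm ikz/h}$. From this identity and its derivative, for $s\ge h^2L$ and all $z$,
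\begin{equation}\label{eq:poisson}
\Big|h\sum_jK_s(z-y_j)-1\Big|\le Cm^{-19},\qquad
\Big|h\sum_j(z-y_j)K_s(z-y_j)\Big|\le C\frac sh\,m^{-19}.
\end{equation}
We call a finite positive function $K_s*\mu$, with $\mu$ a positive measure, a \emph{mixture of variance $s$}.

\begin{lem}\label{lem:mix}
Let $e^{-V/\nu}$ be a mixture of variance $s'$.\\
a) We have $V''\le\nu/s'$, and $e^{-2V/\nu}$ is a mixture of variance $s'/2$.\\
b) If $s'\ge\sigma^2/8$ and $\nu\tau\ge\sigma^2/4$, then $\Vert\cH^h_{\nu,\tau}V-\cH_{\nu,\tau}V\Vert_\infty\le C\nu m^{-19}$.
\end{lem}

\begin{proof}
The function $e^{x^2/2s'}(K_{s'}*\mu)(x)$ is a Laplace transform of a positive measure, hence log-convex. This bounds $V''$. Next,
\[
K_s(x-y)K_{s'}(y-z)=K_{s+s'}(x-z)\,K_{s''}\Big(y-\frac{s'x+sz}{s+s'}\Big),\qquad\frac1{s''}=\frac1s+\frac1{s'} .
\]
With $s=s'$, integration against $\mu(dx)\mu(dz)$ completes a). In b), take $s=\nu\tau$, so that $s''\ge h^2L$. Sum over $y=y_j$ using \eqref{eq:poisson}, and integrate against $\mu(dz)$.
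\end{proof}

The initial data are not of this form, so the first step needs its own estimate. For $u_0\in\cB$, set
\begin{equation}\label{eq:U}
\tilde u_j=u_0(y_j)-\frac1m\sum_{i=0}^{m-1}u_0(y_i),\qquad U(y_0)=0,\qquad U(y_{j+1})-U(y_j)=h\tilde u_j .
\end{equation}
Then $U$ is periodic, $|\tilde u_j|\le2M_0$ and $|\tilde u_j-u_0(y_j)|\le M_1h$.

\begin{lem}\label{lem:first}
Let $h^2/2\le\tau\le h$ and $\sigma^2/2\le\nu\tau\le\sigma^2$. Put $w=(\cH^h_{\nu,\tau}U)'$ and $\rho=40hL$. Then, for all $x$,
\[
|w(x)-u_0(x)|\le\sup_{|y-x|\le\rho}|u_0(y)-u_0(x)|+Ch .
\]
In particular, $\norm{w}_\infty\le C$ and $\norm{w-u_0}_1\le ChL$. If $u_0\in\cS$, then also $\norm{w-u_0}_\infty\le ChL$.
\end{lem}

\section{Error bounds for branch networks for the Cole--Hopf formula}\label{sec:branch}

\subsection{One large time step}
The next theorem evaluates $\cH^h_{\nu,\tau}$ at all grid points with a network of nearly linear size. It is stated in grid units, where $a_j=V(y_j)/\nu$ and $s=\nu\tau/h^2$. The only structural assumption is an upper bound on second differences, which shocks do not violate.

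\begin{thm}\label{thm:step}
Let $\Lambda\ge1$, $m\ge m_0(\Lambda)$, $L=\ln m$ and $1\le s\le m^2L$. There is a ReLU network with skip connections, of size $\cO(mL^6)$ and depth $\cO(L^3)$, with the following property. For every $m$-periodic sequence $(a_j)_{j\in\Z}$ with
\[
|a_j|\le m^4,\qquad a_{j+1}-2a_j+a_{j-1}\le\Lambda/s,
\]
it maps $(a_0,\dots,a_{m-1})$ to numbers within $m^{-11}$ of
\[
F(i)=-\ln\sum_{j\in\Z}\exp\Big(-a_j-\frac{(i-j)^2}{2s}\Big),\qquad0\le i<m .
\]
The implied constants depend only on $\Lambda$.
\end{thm}

The idea is that a block of $\ell$ indices $j$ matters only for $\cO(\ell L)$ consecutive indices $i$. The position of this window depends on the data, so we store its entries modulo a fixed period. Blocks are then merged in pairs, and the period doubles at each merge.

To obtain Theorem \ref{thm:uniform}, we apply this network $\cO(\ln m)$ times with doubling time steps. In the early steps we raise the viscosity until the heat kernel is resolved by the grid, and later we halve it. Halving the viscosity squares $e^{-V/\nu}$. By Lemma \ref{lem:mix}, the square is again a mixture, so every step after the first is almost exact.

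\subsection{Concluding remarks}
We do not know whether a logarithmic factor is needed in Corollary \ref{cor:main}\,c), and we have not tried to minimize its power. For $t\le1/M_1$ and $q>1$, we do not claim that the dependence on $\kappa$ is sharp. The lower bounds use that the sensors are point values. The steady linear problems of \cite{Deng} are not considered here.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:fixed}}
Let $v$ be the piecewise linear interpolant of $u_0$ at the sensors, minus its mean. Then $v\in\cS(2M_0,M_1)$ and $\norm{v-u_0}_\infty\le M_1h$. By Lemma \ref{lem:stab}\,a),
\[
\norm{\cG_t^\kappa u_0-\cG_t^\kappa v}_\infty\le C(1+\kappa^{-1})h ,
\]
so it suffices to approximate $\cG_t^\kappa v$.

We use a second grid $z_j=jH$, where $H=2\pi/N$ and $N\le C/h$ is a power of two. The trunk consists of its $p=N$ hat functions. Note that $1/h\le m$. The values $v(z_j)$, and the integrals of $v$ over the cells of any uniform partition into $N$ cells, are linear in the samples. They are computed by a network of bounded depth and size $\cO(m)$, because only $\cO(m+N)$ pairs of a cell and a sensor interval overlap, and the mean is computed once. Put $d=\sqrt{\nu t}$ and $K=K_{d^2}$. We have $\norm{K'}_{L^1(\Real)}\le1/d$.

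\smallskip
\emph{Case 1: $t\le h$.} By Lemma \ref{lem:stab}\,b), it suffices to approximate $K*v$ within $Ch$. If $d\le h$, then $\norm{K*v-v}_\infty\le M_1h$. In that case we take $H\in[h/2,h]$ and the coefficients $v(z_j)$.

Otherwise put $R=d/h>1$ and take $H\in[\frac12\sqrt{hd},\sqrt{hd}]$. This is possible because $d\le1$ for small $h_0$. Let $\bar v$ be the step function given by the averages $\bar v_j$ of $v$ on the cells centered at $z_j$. Then $v-\bar v$ has a primitive bounded by $M_1H^2$, so
\[
\norm{K*(v-\bar v)}_\infty\le M_1H^2/d\le M_1h .
\]
Since $\norm{(K*v)''}_\infty\le M_1/d$, linear interpolation of $K*v$ on the grid also has error at most $M_1h$.

Now $(K*\bar v)(z_i)=\sum_{j\in\Z}k_j\bar v_{i-j}$, where $k_j$ is the integral of $K$ over the $j$-th cell. Put $b=\lceil Rd/H\rceil\le3R^{3/2}$, and replace $\bar v_{i-j}$ by $\bar v_i$ whenever $|j|>b$. The sum changes by at most
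\[
M_1\sum_{|j|>b}k_j|j|H\le2M_1\int_{|z|\ge Rd}|z|K(z)\,dz\le\frac{2M_1d}{R}=2M_1h .
\]
What remains is a periodic convolution with $2b+1$ coefficients. Fast Fourier transforms on overlapping blocks of length $\cO(\min(b,N))$ evaluate it by a linear network of size $\cO(N\ln2b)$ and depth $\cO(\ln2b)$; see \cite{Stockham}. The layered size is
\[
\cO(N\ln^22b)=\cO\big(h^{-1}R^{-1/2}\ln^2(6R^{3/2})\big)=\cO(h^{-1}),
\]
with an absolute constant.

\smallskip
\emph{Case 2: $t>h$.} Now $d\ge\sqrt{\nu h}$. Take $H\in[\frac12h^{7/8},h^{7/8}]$, so that $H^2(1+1/d)\le C_\kappa h^{5/4}$. Let $V$ be the primitive of $v$ with $V(0)=0$, and put $\vartheta=e^{-V/\nu}$. The functions $\vartheta$, $1/\vartheta$, $\vartheta'$ and $\vartheta''$ are bounded by $C_\kappa$, and $\norm{(K*\vartheta)'''}_\infty\le C_\kappa/d$. Since $\cG_t^\kappa v=-\nu(K'*\vartheta)/(K*\vartheta)$, we get
\[
\norm{\partial_x^2\cG_t^\kappa v}_\infty\le C_\kappa(1+1/d).
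\]
Hence linear interpolation of $\cG_t^\kappa v$ on the grid has error at most $C_\kappa h^{5/4}$.

The network first forms the $V(z_j)$ as partial sums of cell integrals. By repeated doubling this takes size $\cO(N\ln N)$ and depth $\cO(\ln N)$. By Lemma \ref{lem:elem}, it then computes the $\vartheta(z_j)$ within $H^2$. The piecewise linear function $\vartheta_H$ with these computed values satisfies $\norm{\vartheta_H-\vartheta}_\infty\le C_\kappa H^2$. Therefore $K*\vartheta_H$ and $K'*\vartheta_H$ are within $C_\kappa h^{5/4}$ of $K*\vartheta$ and $K'*\vartheta$. Their nodal values come from two circulant matrices, which we apply by the fast Fourier transform. One approximate division per node gives $(\cG_t^\kappa v)(z_j)$ within $C_\kappa h^{5/4}$.

This part has size $C_\kappa N\ln^3N$ and depth $C_\kappa\ln^2N$, hence layered size $C_\kappa N\ln^5N$. Choose $h_0$ so that $C_\kappa h^{5/4}\le h$ and $C_\kappa N\ln^5N\le1/h$ for all $h\le h_0$. \qed

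\subsection{Proof of Lemma \ref{lem:first}}
Put $s=\nu\tau$, and let $y_{j_0}$ be a node nearest to $x$. Then $\tau w(x)$ is the mean of $x-y_j$ for the weights
\[
\omega_j=\exp\Big(-\frac{(x-y_j)^2}{2s}-\frac{U(y_j)-U(y_{j_0})}{\nu}\Big).
\]
We have $\omega_{j_0}\ge e^{-1}$ and $1/\nu\le h/s$. If $r=|x-y_j|>\rho$ and $m$ is large, then
\[
\omega_j\le\exp\Big(-\frac{r^2}{2s}+\frac{4M_0hr}{s}\Big)\le e^{-r^2/4s},\qquad\text{and}\qquad\frac{\rho^2}{4s}\ge33L .
\]
So the nodes outside $[x-\rho,x+\rho]$ affect the mean by $\cO(m^{-30})$. This argument uses only $|\tilde u_j|\le2M_0$.

Let $\mu$ be the maximum of $\tilde u_j$ over the nodes inside this interval. Replace every $\tilde u_j$ by $\min(\tilde u_j,\mu)$. The weights inside the interval do not change, so the mean changes by $\cO(m^{-30})$. The new weights equal $K_s(x-\mu\tau-y_j)$ times a positive nondecreasing function of $j$. By Chebyshev's association inequality, such a factor can only increase the mean of $y_j$. With \eqref{eq:poisson}, this gives $\tau w(x)\le\mu\tau+Cm^{-19}$, and hence $w(x)\le\mu+Cm^{-17}$. The lower bound by the minimum is proved in the same way.

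The pointwise estimate now follows from $|\tilde u_j-u_0(y_j)|\le M_1h$. The integral over $x$ of the supremum in that estimate is at most $2\rho\TV(u_0)$, which gives the $L^1$ bound. \qed

\subsection{Proof of Theorem \ref{thm:step}}
Constants in this proof depend only on $\Lambda$. Put $\lambda=\Lambda+1$. For $i,j\in\Z$, let
\[
\phi_i(j)=a_j+\frac{(i-j)^2}{2s},\qquad\phi_i^*=\min_j\phi_i(j)\in[-m^4,m^4].
\]
Call $j$ \emph{relevant} for $i$ if $\phi_i(j)\le\phi_i^*+20L$. For $I\subset\Z$, put $f_I(i)=\sum_{j\in I}e^{-\phi_i(j)}$, and let $f_I^*(i)$ be the same sum over the relevant $j\in I$.

\smallskip
\emph{Step 1: truncation.} Let $D=10mL$ and $|i-j|\ge D$. Compare $j$ with an index that is congruent to it modulo $m$ and lies within $m/2$ of $i$. This gives
\[
\phi_i(j)-\phi_i^*\ge\frac{(i-j)^2-m^2/4}{2s}\ge\frac{(i-j)^2}{4m^2L}\ge25L .
\]
Thus all relevant $j$ satisfy $|i-j|<D$, and the other $j$ contribute at most $CmL\,m^{-20}e^{-\phi_i^*}$ in total. With $Q=m^5$ and $m$ large, we obtain for all $i\in\Z$
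\begin{equation}\label{eq:trunc}
(1-m^{-13})f_\Z(i)\le f^*_\Z(i)\le f_\Z(i),\qquad e^{-m^4}\le f_\Z(i)\le e^Q .
\end{equation}

\smallskip
\emph{Step 2: windows.} For a block $I=\{\alpha,\dots,\alpha+\ell-1\}$ with $\ell^2\ge s$, define its center
\[
c_I=\alpha+\frac\ell2+\frac s\ell(a_{\alpha+\ell}-a_\alpha),
\]
which is an affine function of the input. With $B=\lceil40L+\lambda\rceil$, we claim that
\begin{equation}\label{eq:window}
f_I^*(i)>0\quad\Longrightarrow\quad|i-c_I|\le B\ell .
\end{equation}
Indeed, $\psi=\phi_i-\phi_i^*$ is nonnegative and has second differences at most $\lambda/s$. Hence
\[
\psi(j+k)+\psi(j-k)\le2\psi(j)+\lambda k^2/s .
\]
If $j\in I$ is relevant, it follows that $\psi(\alpha)$ and $\psi(\alpha+\ell)$ both lie in $[0,40L+\lambda\ell^2/s]$. Since $\psi(\alpha+\ell)-\psi(\alpha)=\ell(c_I-i)/s$, the claim follows.

Put $\ell_0=\lceil\sqrt s\rceil$, and for $r\ge0$ put
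\[
\ell_r=2^r\ell_0,\qquad\rho_r=B\ell_r,\qquad P_r=8\rho_r .
\]
Choose a root block of length $\ell_R=\cO(mL)$ that contains all integers in $[-D,m+D]$. Bisect it repeatedly, down to leaves of length $\ell_0$. Then $R=\cO(L)$, and every center satisfies $|c_I|\le m^8$.

For each block $I$ of length $\ell_r$, the network will compute numbers $Z_I(i)$ for $0\le i<P_r$. We extend them to $i\in\Z$ with period $P_r$. With $\epsilon_r=(r+1)m^{-13}$, we prove by induction on $r$ that
\begin{equation}\label{eq:inv}
e^{-\epsilon_r}f_I^*(i)\le e^{-Z_I(i)}\le e^{\epsilon_r}\big(f_I(i)+2^re^{-Q}\big)\qquad\text{whenever }|i-c_I|\le2\rho_r .
\end{equation}

\smallskip
\emph{Step 3: leaves.} Let $I$ be a leaf, with left endpoint $\alpha$. By Lemma \ref{lem:elem}, the network computes exactly
\[
\xi=\dist(i-c_I+2\rho_0,\,P_0\Z)-2\rho_0 .
\]
This quantity is $P_0$-periodic in $i$ and satisfies $|\xi|\le2\rho_0$. It equals $i-c_I$ when $|i-c_I|\le2\rho_0$. For such $i$, expanding the square in $\phi_i(j)$ gives
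\begin{equation}\label{eq:leaf}
-\ln f_I(i)=a_\alpha+\frac{(c_I-\alpha+\xi)^2}{2s}-\ln\Sigma,\qquad\Sigma=\sum_{j\in I}e^{-b_j}e^{\zeta\theta_j},
\end{equation}
where
\[
\theta_j=\frac{j-\alpha}{\ell_0},\qquad\zeta=\frac{\xi\ell_0}{s},\qquad b_j=a_j-a_\alpha+\frac{(j-\alpha)^2}{2s}-\frac{(c_I-\alpha)(j-\alpha)}{s}.
\]
The $b_j$ are affine in the input and do not depend on $i$. They vanish at $j=\alpha$ and $j=\alpha+\ell_0$, and their second differences are at most $\lambda/s$. As $\ell_0^2\le4s$, we get $b_j\ge-\lambda\ell_0^2/(8s)\ge-\lambda/2$ on $I$. Also $|\zeta|\le8B$. Hence $1\le\Sigma\le e^{CL}$.

Write
\[
\Sigma=\sum_{k\ge0}\frac{\mu_k}{k!}\zeta^k,\qquad\mu_k=\sum_{j\in I}e^{-b_j}\theta_j^k .
\]
Since $|\zeta|=\cO(L)$ and $\mu_k\le C\ell_0$, keeping $\cO(L)$ terms leaves an error below $m^{-15}$. The network computes the $e^{-b_j}$ and these moments once per leaf. For each of the $P_0$ entries, it then evaluates the truncated series as a polynomial in $\zeta/(8B)$, followed by the logarithm and the square in \eqref{eq:leaf}.

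All intermediate values, and all factors by which errors are amplified, are at most $e^{CL}$. So Lemma \ref{lem:elem} gives the right side of \eqref{eq:leaf} within $m^{-13}$, with size $\cO(P_0L^3)$ per leaf and depth $\cO(L^2)$. We call the result $Z_I(i)$. It satisfies \eqref{eq:inv} with $r=0$.

\smallskip
\emph{Step 4: merging.} Let $I$ have length $\ell_{r+1}$, and let $J$ be one of its two halves. The network computes exactly
\begin{align*}
d_J(i)&=\max\big\{\dist(i-c_J,\,P_{r+1}\Z),\ |c_I-c_J|-2\rho_r\big\},\\
\gamma_J(i)&=Q\max\big\{-1,\ \min\{1,\ 2d_J(i)/\rho_r-3\}\big\},\\
Y_J(i)&=\max\{Z_J(i),\gamma_J(i)\}.
\end{align*}
These are $P_{r+1}$-periodic in $i$. The gate $\gamma_J$ equals $-Q$ when $d_J\le\rho_r$, and it equals $Q$ when $d_J\ge2\rho_r$. We claim that, for $|i-c_I|\le2\rho_{r+1}=4\rho_r$,
\begin{equation}\label{eq:gate}
e^{-\epsilon_r}f_J^*(i)\le e^{-Y_J(i)}\le e^{\epsilon_r}\big(f_J(i)+2^re^{-Q}\big).
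\end{equation}

For the first inequality, we may assume $f_J^*(i)>0$. Applying \eqref{eq:window} to $J$ and to $I$ gives $|i-c_J|\le\rho_r$ and $|i-c_I|\le2\rho_r$. Hence $|c_I-c_J|\le3\rho_r$ and $d_J(i)\le\rho_r$. Thus $e^{-Y_J(i)}=\min\{e^{-Z_J(i)},e^Q\}$, and the inequality follows from \eqref{eq:inv} and \eqref{eq:trunc}.

The second inequality is clear if $d_J(i)\ge2\rho_r$, for then $Y_J(i)\ge Q$. Otherwise $|c_I-c_J|<4\rho_r$, so $|i-c_J|<8\rho_r=P_{r+1}/2$. Therefore
\[
|i-c_J|=\dist(i-c_J,P_{r+1}\Z)<2\rho_r .
\]
So \eqref{eq:inv} applies to $J$, and $Y_J\ge Z_J$ completes the proof of \eqref{eq:gate}.

Let $J'$ be the other half. By Lemma \ref{lem:elem}, the network computes a number $Z_I(i)$ within $m^{-13}$ of $-\ln(e^{-Y_J(i)}+e^{-Y_{J'}(i)})$. Adding \eqref{eq:gate} for $J$ and $J'$ proves \eqref{eq:inv} for $I$.

\smallskip
\emph{Step 5: conclusion.} Let $I$ be the root and $0\le i<m$. All indices relevant for $i$ lie in $I$, so $f_I^*(i)=f^*_\Z(i)>0$. By \eqref{eq:window}, we have $|i-c_I|\le\rho_R$. Now \eqref{eq:inv} and \eqref{eq:trunc} give
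\[
|Z_I(i)-F(i)|\le(R+3)m^{-13}\le m^{-11}.
\]
Each of the $R+1$ levels has $8B\ell_R=\cO(mL^2)$ entries. Each entry costs size $\cO(L^3)$, and each level costs depth $\cO(L^2)$. This gives the stated size and depth. \qed

\subsection{Proof of Theorem \ref{thm:uniform}}
We use the notation \eqref{eq:grid}, with sensors $y_0,\dots,y_{m-1}$. We may assume that $m$ is large, since otherwise the zero network suffices. Write $u(t)=\cG_t^\kappa u_0$ and $e=u(t)-\GN(u_0)$. By $\norm{e}_q\le\norm{e}_1^{1/q}\norm{e}_\infty^{1-1/q}$, it is enough to prove
\begin{equation}\label{eq:goal}
\norm{e}_1\le ChL^{3/2}\quad(u_0\in\cB),\qquad\norm{e}_\infty\le\frac{ChL}{\kappa+h}\quad(u_0\in\cS).
\end{equation}
We may also assume $\kappa>0$. Indeed, by \eqref{eq:classical}, replacing $\kappa=0$ by $\min(h,h^2/t)$ changes $u(t)$ by $\cO(h)$ in $L^1$, and by at most $2M_0$ in $L^\infty$.

\smallskip
\emph{Step 1: long and short times.} If $t\ge m$, then \eqref{eq:classical} and the zero mean give $\norm{u(t)}_\infty\le2\pi/m$. If $\nu t\ge2L$, the periodized kernel
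\[
\mathring K(x)=\frac1{2\pi}\Big(1+2\sum_{k\ge1}e^{-k^2\nu t/2}\cos kx\Big)
\]
satisfies $|\mathring K'|\le Cm^{-1}\mathring K$, so $\norm{u(t)}_\infty\le C/m$ by \eqref{eq:CH}. In both cases we take the zero network.

Put $t_*=\min(h,\sigma^2/\nu)\ge h^2$. For $0<t'\le t_*$, Lemma \ref{lem:stab} gives
\begin{equation}\label{eq:short}
\norm{u(t')-u_0}_1\le ChL\quad(u_0\in\cB),\qquad\norm{u(t')-u_0}_\infty\le ChL/\kappa\quad(u_0\in\cS).
\end{equation}
If $t\le t_*$, we output $\sum_ju_0(y_j)\chi_j$. Then \eqref{eq:goal} follows from \eqref{eq:short} and $\norm{e}_\infty\le2M_0$. From now on, $t_*<t<m$ and $\nu t<2L$.

\smallskip
\emph{Step 2: time steps and viscosities.} Choose $n\ge1$ such that $t_0=2^{-n}t\in(t_*/2,t_*]$. Then $n=\cO(L)$. Put
\[
t_k=2^kt_0\quad(0\le k\le n),\qquad\tau_0=t_0,\qquad\tau_k=t_k-t_{k-1}=t_k/2\quad(k\ge1).
\]
Let $\nu_*=\max(\nu,\sigma^2/t)$. Let $\nu_k$ be the smallest of $\nu_*,2\nu_*,4\nu_*,\dots$ with $\nu_kt_k>\sigma^2/2$. These definitions give the following properties.\\
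a) For $k\ge1$, $\nu_k$ equals $\nu_{k-1}$ or $\nu_{k-1}/2$.\\
b) For each $k$, either $\nu_k=\nu$, or $\nu t_k\le\nu_kt_k\le\sigma^2$.\\
c) We have $\sigma^2/2<\nu_0\tau_0\le\sigma^2$. For all $k$, we have $\sigma^2/4<\nu_k\tau_k\le2L$ and $m^{-3}\le\nu_k\le4$.\\
d) If $\nu\ge12hL$, then $t_*=\sigma^2/\nu$ and $\nu_k=\nu$ for all $k$.

With $U$ from \eqref{eq:U}, define the periodic functions
\[
V_0=\cH^h_{\nu_0,\tau_0}U,\qquad V_k=\cH_{\nu_k,\tau_k}V_{k-1}\quad(k\ge1),\qquad w_k=V_k' .
\]
They satisfy $\norm{V_k}_\infty\le C$ and $w_k=\cG_{\tau_k}^{\nu_k/2}w_{k-1}$.

\smallskip
\emph{Step 3: the network.} Each $e^{-V_k/\nu_k}$ is a mixture of variance $\nu_k\tau_k$. By a), c) and Lemma \ref{lem:mix}\,a), the function $e^{-V_{k-1}/\nu_k}$ is a mixture of variance at least $\sigma^2/8$. So Lemma \ref{lem:mix} yields, for $k\ge1$,
\begin{equation}\label{eq:exact}
\Vert\cH^h_{\nu_k,\tau_k}V_{k-1}-V_k\Vert_\infty\le Cm^{-19},\qquad V_{k-1}''\le\frac1{\tau_{k-1}}\le\frac2{\tau_k}.
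\end{equation}

The network first computes the $U(y_j)$ exactly, with size $\cO(mL)$ and depth $\cO(L)$. For $k=0,\dots,n$, it then applies Theorem \ref{thm:step} with $\Lambda=\max(3,2M_0)$ and $s=\nu_k\tau_k/h^2$. The input $a$ is the previous vector divided by $\nu_k$. The output is multiplied by $\nu_k$, and $\frac12\nu_k\ln(2\pi s)$ is added. This evaluates $\cH^h_{\nu_k,\tau_k}$ on the grid within $4m^{-11}$. Call the resulting periodic vector $\widehat V_k$.

We check the hypotheses of that theorem by induction, together with the bound
\begin{equation}\label{eq:iter}
\max_j|\widehat V_k(j)-V_k(y_j)|\le5(k+1)m^{-11}.
\end{equation}
By c), we have $1\le s\le m^2L$ and $|a_j|\le Cm^3\le m^4$. For $k=0$, the second differences of $a$ are at most $2M_0h/\nu_0\le2M_0/s$, because $\tau_0\le h$. For $k\ge1$, by \eqref{eq:exact} and the induction hypothesis, those of $\widehat V_{k-1}$ are at most
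\[
2h^2/\tau_k+CLm^{-11}\le3h^2/\tau_k ,
\]
because $\tau_k\le m$. So those of $a$ are at most $3/s$. Now \eqref{eq:iter} follows from \eqref{eq:exact} and the contraction property of $\cH^h_{\nu_k,\tau_k}$.

We define
\[
\GN(u_0)=\sum_{j=0}^{m-1}\frac{\widehat V_n(j+1)-\widehat V_n(j)}{h}\,\chi_j .
\]
The branch has size $\cO(mL^7)$ and depth $\cO(L^4)$, hence layered size $\cO(mL^{11})$.

\smallskip
\emph{Step 4: the error.} Let $\Pi w=\sum_j\big(h^{-1}\int_{y_j}^{y_{j+1}}w\big)\chi_j$. The operator $\Pi$ is a contraction in $L^1$ and in $L^\infty$. It satisfies $\norm{\Pi w-w}_1\le Ch\TV(w)$ and $\norm{\Pi w-w}_\infty\le Ch\norm{w'}_\infty$. By \eqref{eq:iter}, we have $\norm{\GN(u_0)-\Pi w_n}_\infty\le m^{-9}$.

Lemma \ref{lem:first} and \eqref{eq:short} give $\norm{w_0-u(t_0)}_1\le ChL$. For $k\ge1$, the $L^1$ contraction gives
\[
\norm{w_k-u(t_k)}_1\le\norm{w_{k-1}-u(t_{k-1})}_1+\big\Vert\cG_{\tau_k}^{\nu_k/2}u(t_{k-1})-\cG_{\tau_k}^{\kappa}u(t_{k-1})\big\Vert_1 .
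\]
The last term is zero if $\nu_k=\nu$. Otherwise it is at most $C\sigma$, by b) and by \eqref{eq:classical} applied to both viscosities. Thus
\[
\norm{w_n-u(t)}_1\le C(hL+n\sigma)\le ChL^{3/2}.
\]
Since $\TV(u(t))\le2\pi M_1$, the first bound in \eqref{eq:goal} follows.

Now let $u_0\in\cS$. We always have $\norm{w_n}_\infty\le\norm{w_0}_\infty\le C$, so $\norm{e}_\infty\le C$. This gives the second bound in \eqref{eq:goal} when $\nu<12hL$. If $\nu\ge12hL$, then $w_n=\cG^\kappa_{t-t_0}w_0$ by d). Lemma \ref{lem:stab}\,a), Lemma \ref{lem:first} and \eqref{eq:short} give
\[
\norm{w_n-u(t)}_\infty\le\norm{w_0-u(t_0)}_\infty+M_0\nu^{-1}\norm{w_0-u(t_0)}_1\le ChL/\kappa .
\]
Finally, $\norm{\Pi u(t)-u(t)}_\infty\le Ch/\kappa$ by Lemma \ref{lem:stab}\,b). This proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
We hide a perturbation between the given points, as is standard in information-based complexity \cite{TWW}. Constants in this proof may depend on $t$.

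\smallskip
\emph{Step 1: the perturbation.} Fix $0<\alpha<\beta<\pi$. They are specified in Step 3 when $t>1/M_1$ and are arbitrary otherwise. Represent the given points in $[-\pi,\pi]$, and let $X$ consist of their absolute values together with $0,\alpha,\beta,\pi$. Put $b=\min\{\dist(\cdot,X),1/n\}$.

Let $J$ be $[0,\alpha]$ or $[\beta,\pi]$. At least half of $J$ lies at distance at least $|J|/(4n+4)$ from $X$, so $\int_Jb\ge c/n$. Let $\eta>0$ be a small constant and put $\delta=\eta/n$. Choose $0<\lambda_1,\lambda_2\le C\eta$ with
\[
\lambda_1\int_0^\alpha b=\lambda_2\int_\beta^\pi b=\delta .
\]
Let $\psi$ be the even periodic function that equals $\lambda_1b$ on $[0,\alpha]$, zero on $[\alpha,\beta]$, and $-\lambda_2b$ on $[\beta,\pi]$. It has mean zero and vanishes at the given points. Moreover, $\norm{\psi}_\infty\le C\delta$ and $\operatorname{Lip}(\psi)\le C\eta$. Its primitive $\Psi(y)=\int_0^y\psi$ is odd and periodic, and
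\[
0\le\Psi\le\delta\ \text{ on }[0,\pi],\qquad\Psi=\delta\ \text{ on }[\alpha,\beta].
\]

\smallskip
\emph{Step 2: the bound $c/n$ for every $t$.} Take $v=0$ and $\tilde v=\psi$, and let $u$ be the solution with data $\psi$. Testing \eqref{eq:burgers} with $\cos x$ over one period gives
\[
\frac{d}{dt}\int u\cos x\,dx=-\kappa\int u\cos x\,dx-\frac12\int u^2\sin x\,dx .
\]
Initially, $\int\psi\cos x\,dx=\int\Psi\sin x\,dx\ge c\delta$. Since $\norm{u}_\infty\le C\delta$, we get
\[
\norm{u(t)}_1\ge ce^{-t}\delta-Ct\delta^2 ,
\]
which is at least a constant times $1/n$ for small $\eta$. H\"older's inequality gives the bound in every $L^q$.

For the assertion on piecewise linear data, replace the positive and negative parts of $\psi$ by their interpolants on the grid. They still vanish at the given points, and they change by $\cO(\eta/m)$ uniformly. If $n/m$ is small, multiplying the second by a factor $1+\cO(n/m)$ restores the zero mean. The bounds on $\norm{\psi}_\infty$, $\operatorname{Lip}(\psi)$ and $\int\psi\cos x\,dx$ persist, and they are all that we used.

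\smallskip
\emph{Step 3: moving a shock.} Let $t>1/M_1$. Choose $M\in(1/t,M_1)$ and an integer $k\ge2$ with $M/k\le M_0/2$. Put
\[
v(y)=-\frac Mk\sin ky,\qquad V(y)=\frac M{k^2}\cos ky,\qquad\phi(y)=V(y)+\frac{y^2}{2t}.
\]
The function $\phi$ is even, $\phi''(0)<0$, and $\phi(y)>\phi(\pi/k)$ for $|y|>\pi/k$. So we can choose $\alpha,\beta$ such that all global minimizers of $\phi$ satisfy $\alpha<|y|<\beta$. For small $\eta$, the function $\tilde v=v+\psi$ belongs to $\cS$.

Let $\kappa>0$. Let $\mathbb P_x$ have density proportional to $\exp(-[\phi(y)-\min\phi-xy/t]/\nu)$, and let $\E_x$ be its expectation. By \eqref{eq:CH},
\[
\cG_t^\kappa\tilde v-\cG_t^\kappa v=\Delta',\qquad\Delta(x)=-\nu\ln\E_xe^{-\Psi/\nu}.
\]
We claim that there is $r_0\in(0,1)$ such that
\begin{equation}\label{eq:conc}
\mathbb P_r\big(y\notin[\alpha,\beta]\big)\le2e^{-2\alpha r/(t\nu)}\qquad\text{for }0<\nu\le r\le r_0 .
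\end{equation}
By reflection, the mass of $[-\beta,-\alpha]$ is at most $e^{-2\alpha r/(t\nu)}$ times that of $[\alpha,\beta]$. Outside these two intervals, $\phi-\min\phi\ge g(1+y^2)$ for some $g>0$. For small $r_0$, the unnormalized mass there is therefore at most $Ce^{-g/2\nu}$. A fixed neighborhood of a positive minimizer has unnormalized mass at least $ce^{-g/4\nu}$. The ratio $Ce^{-g/4\nu}$ is below $e^{-2\alpha r/(t\nu)}$ for small $r_0$, which proves \eqref{eq:conc}.

Put $z=\delta/\nu$ and $r=A(\nu+\delta)$, where $A=\max(1,3t/(2\alpha))$. If $r\ge r_0$, then $\kappa+1/n\ge c$, and Step 2 already gives the theorem. Otherwise, \eqref{eq:conc} and $|\Psi|\le\delta$ yield
\[
\E_re^{-\Psi/\nu}\le e^{-z}\big(1+2e^{-3(1+z)}(e^{2z}-1)\big)\le e^{-z}(1+z/2)\le e^{-z/2}.
\]
By reflection and the Cauchy--Schwarz inequality,
\[
\E_{-r}e^{-\Psi/\nu}=\E_re^{\Psi/\nu}\ge\big(\E_re^{-\Psi/\nu}\big)^{-1}\ge e^{z/2}.
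\]
Hence $\Delta(r)\ge\delta/2$ and $\Delta(-r)\le-\delta/2$, so that
\[
\int_{-r}^r(\cG_t^\kappa\tilde v-\cG_t^\kappa v)\,dx\ge\delta .
\]
When $\kappa=0$, either $A\delta\ge r_0$ and Step 2 applies, or this inequality passes to the limit $\nu\to0$ by \eqref{eq:classical}. H\"older's inequality now gives
\[
\norm{\cG_t^\kappa\tilde v-\cG_t^\kappa v}_q\ge\delta(2r)^{\frac1q-1}\ge c\,n^{-1}(\kappa+n^{-1})^{\frac1q-1}.
\]
This completes the proof. \qed

\appendix
\section{Convergence rates of deep ReLU networks for elementary functions}

Maxima, minima and absolute values are represented exactly with size $\cO(1)$. By \cite[Proposition 3]{Yarotsky}, the product $xy$ on $[-1,1]^2$ is approximated within $\varepsilon\in(0,\frac12)$ by a ReLU network of size and depth $\cO(\ln\varepsilon^{-1})$. The following consequences are standard. The folding in e) is the device of \cite{Telgarsky}.

\begin{lem}\label{lem:elem}
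Fix $A\ge1$, and let $L\ge1$ and $T=e^{AL}$. Each of the following functions is approximated within $1/T$ by a ReLU network with skip connections of size $\cO(L^3)$ and depth $\cO(L^2)$, with constants depending only on $A$.\\
a) The product $xy$ for $|x|,|y|\le T$, and a polynomial of degree at most $AL$ on $[-1,1]$ whose coefficients are bounded by $T$ and may be inputs.\\
b) The function $e^x$ for $x\le AL$.\\
c) The functions $\ln y$ and $x/y$ for $1/T\le y\le T$ and $|x|\le T$.\\
d) The function $-\ln(e^{-x}+e^{-y})$ on $\Real^2$.\\
e) The function $\dist(x,P\Z)$ for $|x|\le T$ and a fixed $P\ge1$. This one is represented exactly.
\end{lem}

\begin{proof}
a) After rescaling, a product with range $e^{\cO(L)}$ and error $e^{-\cO(L)}$ costs $\cO(L)$. Horner's rule uses $\cO(L)$ such products, so it has size and depth $\cO(L^2)$. The errors only add up, since the variable lies in $[-1,1]$.

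b) Clip $x$ to $[-AL-1,AL]$ and rescale to $[-1,1]$. Then apply a) to a Taylor polynomial of degree $\cO(L)$, whose coefficients are at most $e^{\cO(L)}$.

c) For $2^{-k_0}\le y\le2^{k_0}$, we have
\[
\ln y=-k_0\ln2+\sum_{k=-k_0}^{k_0-1}\ln\min\{2,\max\{1,2^{-k}y\}\}.
\]
Take $k_0=\cO(L)$ and approximate each term by a Taylor polynomial about $3/2$. For the quotient, use $x/y=xe^{-\ln y}$.

d) This function equals $\min(x,y)-\ln(1+e^{-|x-y|})$, so b) and c) apply.

e) Choose $k=\cO(L)$ with $T\le2^kP$. Put $x_k=|x|$ and $x_{j-1}=|x_j-2^{j-1}P|$ for $j=k,\dots,1$. Each step preserves the distance to $P\Z$, and $x_j\in[0,2^jP]$. So the distance is $\min(x_0,P-x_0)$.
\end{proof}

\end{document}
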